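\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\mo}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Base change of transpose via a cokernel complex]
{A short proof of Liu's base change theorem for the (Gorenstein) transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

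\begin{document}

\begin{abstract}
Let $R\to A$ be a finite homomorphism of two-sided Noetherian rings such that $A$
has finite Gorenstein projective dimension over $R$ and $\Ext^i_R(A,R)$ vanishes
for $i\neq n$. A theorem of Liu compares the transpose of a finitely generated
$A$-module with a Gorenstein transpose of its $n$-th syzygy over $R$. We prove
this theorem, including its description of the kernel, by an argument that is
uniform in $n$: the required exact sequence is read off from the cokernel of a
single chain map. As an application, we remove the commutativity and local
Gorenstein hypotheses from Liu's criterion for $k$-torsionfreeness.
\end{abstract}

\maketitle

\section{Introduction}

The transpose is one of the basic constructions in the stable module theory of
Auslander and Bridger \cite{AB}, where it serves to define $k$-torsionfree
modules. Huang and Huang \cite{HH} allowed Gorenstein projective modules in the
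presentation from which it is computed, and thus obtained the Gorenstein
transpose (cf.\ \ref{gtr}). This freedom is useful under change of rings, since
restriction of scalars need not preserve projective modules.

Zhao \cite{Zhao24} showed that restriction along a Frobenius extension preserves
and reflects $k$-torsionfreeness, and has recently extended this to faithful
Frobenius functors \cite{Zhao26}. Liu \cite{Liu} derived Zhao's first result from
the following comparison of transposes, which also covers complete intersection
maps and finite maps between Gorenstein local rings; see
\cite[Theorems 1.1 and 3.7]{Liu}.

\begin{theorem}[Liu; see \ref{main}]\label{T1}
Let $R$ be a Noetherian ring, $R\to A$ a finite ring homomorphism, and $n\geq 0$.
Assume that $\Gpd_R(A)<\infty$ and that $\Ext^i_R(A,R)=0$ whenever $i\neq n$.
Given a finitely generated left $A$-module $M$ and any transpose $\Tr_A(M)$, some
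Gorenstein transpose of $\Omega^n_R(M)$ fits into an exact sequence of right
$R$-modules
\[
0\to K\to \Tr^G_R(\Omega^n_R(M))\to \Tr_A(M)\otimes_A\Ext^n_R(A,R)\to 0
\]
with $\pd_{R^{\op}}(K)\leq n-1$. Here $K$ is zero if $n=0$, finitely generated
projective if $n=1$, and isomorphic to $\Tr_R(\Omega_R^{n-2}(\Omega_A^2(M)))$ if
$n\geq 2$.
\end{theorem}

In Section \ref{S3}, we give a short proof of Theorem \ref{T1}. Liu's proof, the
only earlier one that we know, begins by resolving a presentation of $M$ over $R$
with the Horseshoe lemma, and so does ours. Liu then establishes the exactness of
the rows and columns of the dual diagram and applies the Snake lemma repeatedly.
We replace all of that by one observation. The cokernel of the dualized chain map
agrees, in degrees below $n$, with a complex that computes
$\Ext_R(\Omega^2_A(M),R)$. It is therefore exact in those degrees, and it already
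is the sequence we want, spliced with a projective resolution of $K$. The two
proofs are compared in Remark \ref{compare}.

Section \ref{S4}, which is not needed for Theorem \ref{T1}, concerns
$k$-torsionfree modules.

\begin{corollary}[See \ref{torsionfree}]\label{C1}
In the situation of Theorem \ref{T1}, assume also that $\Ext^n_R(A,R)$ is a
projective left $A$-module, and let $k>0$. Then $M$ is $k$-torsionfree over $A$
if and only if $\Omega^n_R(M)$ is $(k+n)$-torsionfree over $R$.
\end{corollary}

For $n=0$ this is \cite[Corollary 1.2(1)]{Liu}. For $n\geq 1$, the equivalence is
obtained in \cite[Corollary 1.2(2)]{Liu} when $R$ is commutative and Gorenstein
at all primes of depth at most $n-1$. Corollary \ref{C1} shows that both
restrictions can be dropped. The same goes for the ascent of extension
closedness; see Corollary \ref{closed}, which also recovers
\cite[Theorem 1.3]{Liu}.

\section{Notation and Terminology}

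Noetherian means left and right Noetherian, and $R$ always denotes such a ring.
Modules are left modules; right modules are treated as modules over the opposite
ring. We write $\mo(R)$ for the finitely generated $R$-modules and $\proj(R)$ for
the projective ones among them. A homomorphism $R\to A$ is \emph{finite} when it
makes $A$ a finitely generated $R$-module on each side. In that case $A$ is
Noetherian, and restriction takes $\mo(A)$ into $\mo(R)$. We denote the $R$-dual
by $(-)^*$ and the $A$-dual by $(-)^\vee$, for left and right modules alike.
Projective resolutions have finitely generated terms, and their duals are indexed
cohomologically.

\begin{chunk}\label{trunc}
\textbf{Syzygies and truncations.}
Fix $n\geq 0$, and let $W$ be a projective resolution of $X\in\mo(R)$. The
corresponding $n$-th syzygy is $\Omega^n_R(X)=\Coker(W_{n+1}\to W_n)$, and we put
\[
\ov W=\bigl(0\to\Omega^n_R(X)\to W_{n-1}\to\cdots\to W_0\to 0\bigr).
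\]
For $n=0$ this is $X$, placed in degree $0$. A chain map $g$ between resolutions
induces a chain map $\ov g$ between their truncations. As
$\Omega^n_R(X)^*=\ker(W_n^*\to W_{n+1}^*)$, we have
\[
\h^i(\ov W^{\,*})=\h^i(W^*)=\Ext^i_R(X,R)\qquad\text{for } i\leq n,
\]
and these identifications are compatible with chain maps.
\end{chunk}

\begin{chunk}\label{gp}
\textbf{Gorenstein projective modules.}
A module $G\in\mo(R)$ is \emph{Gorenstein projective} when it is reflexive and
$\Ext^i_R(G,R)=0=\Ext^i_{R^{\op}}(G^*,R)$ for all $i>0$. This agrees with the
definition by totally acyclic complexes; see \cite[Section 10.2]{EJ}. The least
length of a resolution of $X\in\mo(R)$ by such modules is written $\Gpd_R(X)$.

We need two standard facts; see
\cite[Proposition 2.19, Theorem 2.20 and Corollary 2.21]{Holm}. Finiteness of
$\Gpd_R$ passes to finite direct sums and to direct summands. If
$\Gpd_R(X)<\infty$ and $\Ext^i_R(X,R)=0$ for all $i>n$, then every $n$-th syzygy
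of $X$ is Gorenstein projective.
\end{chunk}

\begin{chunk}\label{gtr}
\textbf{(Gorenstein) transpose.}
Let $G_1\xrightarrow{d}G_0\to X\to 0$ be exact in $\mo(R)$. The right module
$\Coker(d^*)$ is a \emph{transpose} $\Tr_R(X)$ if $G_0,G_1$ are projective
\cite{AB}, and a \emph{Gorenstein transpose} $\Tr^G_R(X)$ if they are Gorenstein
projective \cite{HH}. Both depend on the presentation, the former only up to
projective summands. One calls $X$ \emph{$k$-torsionfree} when
$\Ext^i_{R^{\op}}(\Tr_R(X),R)$ vanishes for $1\leq i\leq k$. These modules form a
full subcategory $\TF^k(R)$ of $\mo(R)$.
\end{chunk}

\section{Base change of transpose via a cokernel complex}\label{S3}

This section contains the proof of Theorem \ref{T1}; see Theorem \ref{main}.

\begin{chunk}\label{setup}
From now on, $R\to A$ is a finite ring homomorphism and $n\geq 0$ is an integer
such that
\[
\Gpd_R(A)<\infty\qquad\text{and}\qquad \Ext^i_R(A,R)=0\ \text{ for } i\neq n.
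\]
Put $E=\Ext^n_R(A,R)$. It is an $A$-$R$-bimodule on which $a\in A$ acts as
$\Ext^n_R(\rho_a,R)$, where $\rho_a\colon A\to A$ is right multiplication by $a$.
\end{chunk}

We first prove two elementary facts, which also enter Liu's argument; compare
\cite[Lemmas 3.3 and 3.4(1)]{Liu}.

\begin{lemma}\label{basic}
In the setting of \ref{setup}, the following hold.
\begin{enumerate}
\item $\Ext^i_R(X,R)=0$ for all $X\in\mo(A)$ and $i<n$.
\item $P^\vee\otimes_AE\cong\Ext^n_R(P,R)$ as right $R$-modules, naturally in
$P\in\proj(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induct on $i$, the case $i<0$ being trivial. An exact sequence
$0\to X'\to A^m\to X\to 0$ in $\mo(A)$ gives an exact sequence
$\Ext^{i-1}_R(X',R)\to\Ext^i_R(X,R)\to\Ext^i_R(A^m,R)$, whose outer terms vanish.

(2) The natural map $u\otimes e\mapsto\Ext^n_R(u,R)(e)$ is well defined because
$ua=\rho_a\circ u$. It is bijective for $P=A$, hence for all $P\in\proj(A)$ by
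additivity.
\end{proof}

\begin{theorem}\label{main}
In the setting of \ref{setup}, let
\[
0\to L\to P_1\xrightarrow{f}P_0\to M\to 0
\]
be exact in $\mo(A)$ with $P_0,P_1\in\proj(A)$, so that $L=\Omega^2_A(M)$ and
$\Tr_A(M)=\Coker(f^\vee)$. Let $Q$ and $F$ be any projective resolutions over $R$
of $L$ and $M$, respectively, and compute $\Omega^n_R(M)$ from $F$. Then, for a
suitable Gorenstein transpose, there is an exact sequence in $\mo(R^{\op})$
\begin{equation}\label{seq}\tag{$\ast$}
0\to Q_0^*\to\cdots\to Q_{n-1}^*\to\Tr^G_R(\Omega^n_R(M))
\xrightarrow{\pi}\Tr_A(M)\otimes_AE\to 0,
\end{equation}
in which the maps between the $Q_i^*$ are the differentials of $Q^*$. In
particular, $K=\ker(\pi)$ has all the properties listed in Theorem \ref{T1}.
\end{theorem}

\begin{proof}
Apply the Horseshoe lemma over $R$ to $0\to L\to P_1\to\im(f)\to 0$ and to
$0\to\im(f)\to P_0\to M\to 0$, using the same resolution of $\im(f)$ both times.
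Splicing gives an exact sequence
\[
0\to Q\xrightarrow{j}U\xrightarrow{g}V\to F\to 0
\]
of projective resolutions of $L,P_1,P_0,M$, in which $g$ lifts $f$. It splits in
each degree. With the notation of \ref{trunc}, consider the complex
\[
C=\Coker\bigl(\ov g^{\,*}\colon\ov V^{\,*}\to\ov U^{\,*}\bigr),
\]
which is concentrated in degrees $0,\dots,n$. We check that
\[
0\to C^0\to\cdots\to C^{n-1}\to C^n\to\h^n(C)\to 0
\]
has the terms displayed in \eqref{seq} and is exact.

\emph{The term $C^n$.} Cokernels commute with cokernels, so the sequence
\[
\Omega^n_R(P_1)\xrightarrow{\ov g_n}\Omega^n_R(P_0)\to\Omega^n_R(M)\to 0
\]
is exact. Its first two terms are Gorenstein projective by \ref{gp}. Hence
$C^n=\Coker(\ov g_n^{\,*})$ is a Gorenstein transpose of $\Omega^n_R(M)$.

\emph{The term $\h^n(C)$.} For complexes that vanish above degree $n$, the functor
$\h^n$ is a cokernel, so it too commutes with cokernels. By \ref{trunc} and Lemma
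\ref{basic}(2),
\[
\h^n(C)\cong\Coker\Ext^n_R(f,R)\cong\Coker(f^\vee\otimes_AE)
\cong\Tr_A(M)\otimes_AE.
\]

\emph{The degrees $i<n$.} Since $gj=0$, the map $\ov j^{\,*}$ induces a chain map
$\theta\colon C\to\ov Q^{\,*}$. It is bijective in each degree $i<n$, because
$V_i^*\to U_i^*\to Q_i^*\to 0$ is exact by the splitting. For such $i$, Lemma
\ref{basic}(1) gives $\h^i(\ov Q^{\,*})=\Ext^i_R(L,R)=0$. So if $c\in C^i$ is a
cocycle, then $\theta(c)=\partial\theta(b)=\theta(\partial b)$ for some
$b\in C^{i-1}$, whence $c=\partial b$. This proves \eqref{seq}.

Finally, \eqref{seq} gives a projective resolution
$0\to Q_0^*\to\cdots\to Q_{n-1}^*\to K\to 0$. Thus $\pd_{R^{\op}}(K)\leq n-1$. We
have $K=0$ if $n=0$ and $K\cong Q_0^*$ if $n=1$, while for $n\geq 2$
\[
K\cong\Coker(Q_{n-2}^*\to Q_{n-1}^*)=\Tr_R(\Omega^{n-2}_R(L)).\qedhere
\]
\end{proof}

\begin{remark}\label{compare}
(1) The Horseshoe construction, the facts in \ref{gp}, and Lemma \ref{basic} are
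common to both proofs, and the Gorenstein transpose produced above is the one
found by Liu. The proof in \cite{Liu} goes on to establish:
\begin{itemize}
\item a four-term exact sequence beginning with $\Ext^n_R(M,R)$
\cite[Lemma 3.4(2)]{Liu};
\item the exactness of all four dualized columns, by \cite[Lemma 3.5]{Liu};
\item an exact sequence linking the transposes of the $(n-2)$-th syzygies of
$M$, $P_0$, $P_1$ and $L$, by iterating a four-column Snake lemma
\cite[3.6]{Liu};
\item the vanishing of the connecting map in a further use of the Snake lemma.
\end{itemize}
That argument is for $n\geq 2$, and the cases $n=0$ and $n=1$ are separate. Once
the cokernel of $\ov g^{\,*}$ is taken as a complex, the four steps and the case
distinction disappear. Exactness is needed only for the column of $L$.

(2) The proof uses no property of $\theta$ in degree $n$ beyond its existence.
This matters, because $\theta$ need not be an isomorphism there: for $A=R$ and
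$n=0$, it is the biduality map $\Tr_R(M)\to\Tr_R(M)^{**}$.
\end{remark}

\section{Application to $k$-torsionfree modules}\label{S4}

Here we deduce Corollary \ref{C1} from Theorem \ref{main}; see Theorem
\ref{torsionfree}. We keep the setting of \ref{setup} and assume in addition that
\emph{$E$ is projective as a left $A$-module}.

\begin{chunk}\label{cited}
We use two published results about a module $X\in\mo(R)$.

(1) By \cite[Theorem 3.1]{HH}, each Gorenstein transpose of $X$ is a submodule of
some transpose of $X$, with Gorenstein projective quotient. Therefore
$\Ext^i_{R^{\op}}(-,R)$ takes the same value on $\Tr_R^G(X)$ and on $\Tr_R(X)$ for
every $i>0$.

(2) By \cite[Proposition 2.26]{AB}, the module $\Omega^n_R(X)$ is $n$-torsionfree
provided that
\[
\Ext^i_{R^{\op}}(\Ext^s_R(X,R),R)=0\qquad\text{for } 1\leq s\leq n
\text{ and } i<s-1.
\]
See \cite[Section 2]{Otake} for a recent account.
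\end{chunk}

The next lemma is a change of rings isomorphism of a familiar kind. For $n=0$, and
for commutative $R$, it is implicit in \cite[Lemmas 4.1 and 4.3]{Liu}.

\begin{lemma}\label{change}
For each $Y\in\mo(A^{\op})$ and each integer $i$,
\[
\Ext^i_{R^{\op}}(Y\otimes_AE,R)\cong\Ext^{i-n}_{A^{\op}}(Y,A).
\]
\end{lemma}

\begin{proof}
Let $W$ be a projective resolution of $A$ over $R$. The terms of $\ov W$ are
Gorenstein projective by \ref{gp}. By \ref{trunc}, the complex $\ov W^{\,*}$ is
then a resolution of $E$ by modules on which $\Ext^{>0}_{R^{\op}}(-,R)$ vanishes,
and its dual is $\ov W$. Hence
\[
\Ext^i_{R^{\op}}(E,R)\cong\h_{n-i}(\ov W),
\]
which is $A$ for $i=n$ and zero otherwise. This isomorphism is right $A$-linear.
Indeed, if $\rho\colon\ov W\to\ov W$ lifts $\rho_a$, then $\rho^*$ lifts the
action of $a$ on $E$, and $\rho^{**}$ is identified with $\rho$.

Let $I$ be an injective resolution of $R$ over $R^{\op}$, and put
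$J=\Hom_{R^{\op}}(E,I)$. As $E$ is flat over $A$, this is a complex of injective
right $A$-modules in nonnegative degrees. Its only cohomology is $A$, in degree
$n$. The lemma follows on taking $\h^i$ in the adjunction isomorphism
$\Hom_{R^{\op}}(Y\otimes_AE,I)\cong\Hom_{A^{\op}}(Y,J)$.
\end{proof}

\begin{theorem}\label{torsionfree}
For each $M\in\mo(A)$,
\[
\Ext^i_{R^{\op}}(\Tr_R(\Omega^n_R(M)),R)\cong
\begin{cases}
0&\text{if } 1\leq i\leq n,\\
\Ext^{i-n}_{A^{\op}}(\Tr_A(M),A)&\text{if } i>n.
\end{cases}
\]
Consequently, for $k>0$, one has $M\in\TF^k(A)$ if and only if
$\Omega^n_R(M)\in\TF^{k+n}(R)$.
\end{theorem}

\begin{proof}
Use the notation of Theorem \ref{main}. If $i>n$, then
$\Ext^{i-1}_{R^{\op}}(K,R)$ and $\Ext^i_{R^{\op}}(K,R)$ vanish, so
$\Ext^i_{R^{\op}}(\pi,R)$ is bijective. Together with \ref{cited}(1) and Lemma
\ref{change}, this gives the second case.

For the first case we verify the hypothesis of \ref{cited}(2). Lemma
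\ref{basic}(1) shows that $\Ext^s_R(M,R)=0$ for $s<n$, and also that
$\Ext^n_R(-,R)$ is left exact on $\mo(A)$. By Lemma \ref{basic}(2) and the
flatness of $E$,
\[
\Ext^n_R(M,R)\cong\ker(f^\vee\otimes_AE)\cong M^\vee\otimes_AE.
\]
Lemma \ref{change} now yields $\Ext^i_{R^{\op}}(\Ext^n_R(M,R),R)=0$ for all $i<n$.
\end{proof}

\begin{example}
Let $R$ be a commutative local ring of depth $t$ with residue field $\kappa$, and
let $A$ be its quotient by a maximal regular sequence. Then $n=t$ and $E\cong A$.
The module $\kappa$ embeds in $A$, so it is $1$-torsionfree over $A$. By Theorem
\ref{torsionfree}, $\Omega^t_R(\kappa)$ is $(t+1)$-torsionfree over $R$. This is a
result of Dey and Takahashi \cite[Theorem 4.1(2)]{DT}.
\end{example}

Liu \cite[Definition 5.3]{Liu} calls $R\to A$ \emph{quasi-faithfully flat} when
some $A$-$R$-bimodule $T$ lies in $\proj(A)$, is faithfully flat over $R^{\op}$,
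and has $T^\vee$ flat over $R$. The deductions below are Liu's
\cite[Lemma 5.2, Propositions 5.7 and 5.8]{Liu}. The only new point is that (1)
holds without commutativity or local Gorenstein hypotheses.

\begin{corollary}\label{closed}
Let $k>0$.
\begin{enumerate}
\item If $\TF^{k+n}(R)$ is closed under extensions, then so is $\TF^k(A)$.
\item The converse holds when $n=0$ and $R\to A$ is quasi-faithfully flat.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the Horseshoe lemma, a short exact sequence in $\mo(A)$ gives a short exact
sequence of $n$-th syzygies over $R$. Apply Theorem \ref{torsionfree} to each of
its terms.

(2) Let $X\in\mo(R)$, and let $W$ be a projective resolution of $\Tr_R(X)$. There
is an isomorphism $(T\otimes_RP)^\vee\cong P^*\otimes_RT^\vee$, natural in
$P\in\proj(R)$. As $T^\vee$ is flat over $R$, it follows that $W\otimes_RT^\vee$ is
a projective resolution of $\Tr_A(T\otimes_RX)$, with $A$-dual $T\otimes_RW^*$.
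Hence
\[
\Ext^i_{A^{\op}}(\Tr_A(T\otimes_RX),A)\cong
T\otimes_R\Ext^i_{R^{\op}}(\Tr_R(X),R).
\]
By faithful flatness, $\TF^k(R)$ is the preimage of $\TF^k(A)$ under the exact
functor $T\otimes_R-$, and the assertion follows.
\end{proof}

\end{document}
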